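\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\II}{I\!I}
\newcommand{\pa}{\partial}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Minimal conformally flat hypersurfaces\\ by separation of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Do Rei Filho and Tojeiro proved that, apart from the cone over the Clifford torus, the minimal conformally flat hypersurfaces of $\R^4$ with three distinct principal curvatures form a one-parameter family. We give a short proof. The Codazzi equations say that the quantities $\lambda_k(\lambda_i-\lambda_j)^3$ are the differences of three functions of one variable. Except for the cone, the Gauss equation forces these functions to be $m\cos 4u_1$, $m\cosh 4u_2$ and $m\cos 4u_3$. This gives the fundamental forms explicitly and shows that all members of the family are homothetic. The same argument recovers the known results for constant mean curvature and for the other space forms.
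\end{abstract}

A Riemannian manifold is \emph{conformally flat} if its metric is locally the product of a flat metric and a positive function. For $n\geq 4$, E. Cartan \cite{ca} characterized the conformally flat hypersurfaces of a space form $\Q^{n+1}(c)$ by an algebraic property: at each point at least $n-1$ principal curvatures coincide. The minimal ones were determined by Blair \cite{bl} for $c=0$ and by do Carmo and Dajczer \cite{dcd} in general.

For $n=3$ there are also conformally flat hypersurfaces with three distinct principal curvatures. Hertrich-Jeromin \cite{hj} found that they carry distinguished principal coordinates, and Canevari and Tojeiro \cite{ct} turned this into a characterization. The simplest minimal example is the cone over the Clifford torus,
$$f_0\colon\R^3\to\R^4,\qquad f_0(u)=\frac{e^{u_2}}{\sqrt2}(\cos u_1,\sin u_1,\cos u_3,\sin u_3).$$

The main theorem of do Rei Filho and Tojeiro \cite[Theorem 3]{rt} states that the other minimal examples in $\R^4$ form exactly a one-parameter family. Their proof derives a nonlinear system in six unknowns, whose compatibility condition is a polynomial equation of degree $14$. It then finds the singular set of the resulting variety, shows that three vector fields on it are independent and commute, and studies their flows. We replace these steps by a substitution that reduces the problem to three linear ordinary differential equations with constant coefficients.

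To state the result, let
$$\Omega=\{u\in\R^3:\ \cosh 4u_2>\cos 4u_1,\ \ \cosh 4u_2>\cos 4u_3\}.$$
This is the complement of a square grid of lines in the plane $u_2=0$. Let $\tilde\Omega$ be its universal cover. By Lemma \ref{le:Q} below, for each $m>0$ there are unique smooth functions $\lambda_1<\lambda_2<\lambda_3$ on $\Omega$ with sum zero such that
\begin{equation}\label{eq:model}
\begin{aligned}
\lambda_1(\lambda_2-\lambda_3)^3&=m(\cosh 4u_2-\cos 4u_3),\\
\lambda_3(\lambda_2-\lambda_1)^3&=m(\cosh 4u_2-\cos 4u_1).
\end{aligned}
\end{equation}
Throughout the paper, manifolds are connected and $\{i,j,k\}=\{1,2,3\}$. Set
\begin{equation}\label{eq:forms}
v_k=|(\lambda_k-\lambda_i)(\lambda_k-\lambda_j)|^{-1/2},\quad
I=\sum_k v_k^2du_k^2,\quad \II=\sum_k\lambda_kv_k^2du_k^2 .
\end{equation}

\begin{theorem}\label{thm:main}
Apart from the cone $f_0$, the minimal conformally flat hypersurfaces of $\R^4$ with three distinct principal curvatures form exactly a one-parameter family, in the following sense.
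\begin{itemize}
\item[(a)] For each $m>0$ there is a minimal conformally flat immersion $f_m\colon\tilde\Omega\to\R^4$ whose fundamental forms are given by \eqref{eq:model} and \eqref{eq:forms}. One can take $f_m=m^{-1/4}f_1$.
\item[(b)] Let $M^3$ be simply connected and conformally flat. Every minimal isometric immersion $f\colon M^3\to\R^4$ with three distinct principal curvatures is congruent to $f_m\circ\rho$, for some $m\geq0$ and some local diffeomorphism $\rho$ of $M^3$ into the domain of $f_m$.
\item[(c)] If $0\leq m<m'$, no open piece of $f_m$ is congruent to an open piece of $f_{m'}$.
\end{itemize}
\end{theorem}

In \cite{rt} the family is indexed by the leaves of a foliation. That formulation follows from Theorem \ref{thm:main}. As in \cite{rt}, the variety is taken inside an open set defined by strict inequalities.

\begin{corollary}\label{cor:leaves}
There are an algebraic variety ${\cal M}^4\subset\R^6$ whose singular set is a pair of half-lines $\ell_\pm$, a foliation of codimension one of its regular part, and a group $G$ of $16$ symmetries of this foliation, generated by four involutions, with the following properties.
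\begin{itemize}
\item[(i)] Each leaf $\sigma$ has a covering map $\phi_\sigma\colon\Omega_\sigma\to\sigma$, where $\Omega_\sigma\subset\R^3$ is open and simply connected, and determines a minimal conformally flat immersion $f_\sigma\colon\Omega_\sigma\to\R^4$ with three distinct principal curvatures. The half-lines $\ell_\pm$ correspond to the cone.
\item[(ii)] For leaves $\sigma\neq\tilde\sigma$, the immersions $f_\sigma$ and $f_{\tilde\sigma}$ are congruent exactly when $\phi_{\tilde\sigma}\circ\psi=\Theta\circ\phi_\sigma$ for some diffeomorphism $\psi$ and some $\Theta\in G$. In fact, neither ever happens.
\item[(iii)] Any $f$ as in Theorem \ref{thm:main}(b) is congruent to $f_0\circ\rho$ or to some $f_\sigma\circ\rho$, with $\rho$ a local diffeomorphism.
\end{itemize}
\end{corollary}

The group $G$ is that of \cite{rt}, written in other coordinates. It is described there as $\Z_2^4$, but two of its generators do not commute, and it is a semidirect product $\Z_2^3\rtimes\Z_2$; see Section \ref{sec:rest}.

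Our argument also gives the other two theorems of \cite{rt}, where the case $c=0$ of the next statement is credited to Defever. By a \emph{generalized cone over a Clifford torus} in $\Q^4(c)$ we mean the hypersurface $(s,y)\mapsto\exp_o(sy)$, with $y$ running over a Clifford torus in the unit sphere of $T_o\Q^4(c)$.

\begin{theorem}\label{thm:cmc}
Let $f\colon M^3\to\Q^4(c)$ be a conformally flat hypersurface with three distinct principal curvatures and constant mean curvature $H$. Then $H=0$. If $c\neq0$, then $f(M^3)$ is open in a generalized cone over a Clifford torus.
\end{theorem}

The coordinates in \eqref{eq:forms} are those of \cite{hj} and \cite{ct}, and they are also the starting point of \cite{rt}. We rederive them in a few lines, in the same way as Lai and Zhu \cite[Lemma 2.2]{lz}. The new steps are the separation of variables in Proposition \ref{prop:codazzi} and the solution of the Gauss equation in Section \ref{sec:main}. The substitution was suggested by computations on the periodic minimal hypersurface of Tkachev \cite{tk}, but no result of that paper is used.

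\section{Preliminaries}

This section contains two algebraic lemmas and the solution of the Codazzi equations. A symmetric tensor $T$ is called \emph{Codazzi} if $(\nabla_XT)Y=(\nabla_YT)X$. The proof of Theorem \ref{thm:main} relies on two classical results.
\begin{itemize}
\item A Riemannian $3$-manifold is conformally flat if and only if its Schouten tensor $\mathrm{Ric}-\frac14\mathrm{scal}\cdot\Id$ is Codazzi.
\item On a simply connected Riemannian $3$-manifold, a Codazzi tensor that satisfies the Gauss equation for $\Q^4(c)$ is the shape operator of an isometric immersion into $\Q^4(c)$, unique up to congruence.
\end{itemize}

\subsection{Two algebraic lemmas}

Let $\lambda_1<\lambda_2<\lambda_3$ have sum zero, so that $\lambda_1<0<\lambda_3$. For $(i,j,k)$ in cyclic order put
$$d_k=\lambda_i-\lambda_j,\qquad Q_k=\lambda_kd_k^3 .$$
Then $d_i+d_j=-d_k$ and $d_j-d_i=3\lambda_k$. Moreover $v_k^{-2}=-\delta_kd_id_j$, where $(\delta_1,\delta_2,\delta_3)=(1,-1,1)$.

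\begin{lemma}\label{le:Q}
The map $\lambda\mapsto Q$ is a diffeomorphism from the set of such triples onto $\{Q: Q_1+Q_2+Q_3=0,\ Q_1>0>Q_3\}$.
\end{lemma}

\begin{proof}
Parametrize the triples by $d_1=-\xi$ and $d_3=-\xi\eta$, with $\xi,\eta>0$. Then
$$3Q=\xi^4\big(2\eta+1,\ (\eta-1)(\eta+1)^3,\ -\eta^3(\eta+2)\big),$$
and these entries add up to zero. The ratio $-Q_3/Q_1=\eta^3(\eta+2)/(2\eta+1)$ has positive derivative and runs from $0$ to $\infty$. It determines $\eta$, and then $Q_1$ determines $\xi$.
\end{proof}

The following coefficients will appear in the curvature of $I$:
$$p_{jk}=\frac{6d_j^2-3d_jd_k+d_k^2}{d_j^3d_k^3},\qquad q_k=\frac{d_k^2}{d_i^3d_j^3}.$$

\begin{lemma}\label{le:ident}
If $(Q_1,Q_2,Q_3)=(U_2-U_3,\,U_3-U_1,\,U_1-U_2)$, then
\begin{align}
p_{jk}+p_{ik}+q_k&=0,\label{eq:id1}\\
p_{jk}U_i^2+p_{ik}U_j^2+q_kU_k^2&=4(U_i+U_j)-\lambda_i\lambda_jd_k^2.\label{eq:id2}
\end{align}
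\end{lemma}

\begin{proof}
Both identities are symmetric in $i,j$, and we will not use the ordering of the $\lambda$'s. So take $(i,j,k)=(1,2,3)$. By homogeneity, with $U$ of degree four, we may assume that
$$d=(z-1,\,-z-1,\,2),\qquad 3\lambda=(z+3,\,z-3,\,-2z).$$
Then
$$p_{13}=\frac{3z^2-9z+8}{4(z-1)^3},\qquad p_{23}=-\frac{3z^2+9z+8}{4(z+1)^3},\qquad q_3=-\frac{4}{(z^2-1)^3},$$
and \eqref{eq:id1} follows from $(3z^2\mp9z+8)(z\pm1)^3=3z^5-10z^3+15z\pm8$.

Next, $p_{13}Q_1=b+2$ and $p_{23}Q_2=b-2$, where $b=(3z^3-19z)/12$. By \eqref{eq:id1}, the left side of \eqref{eq:id2} is
$$(2-b)(U_1+U_3)+(2+b)(U_2+U_3)=4(U_1+U_2)-bQ_3-2(Q_1-Q_2).$$
Finally,
\[bQ_3+2(Q_1-Q_2)=-\tfrac49(3z^4-19z^2)+\tfrac43(z^4-6z^2-3)=\tfrac49z^2-4,\]
which equals $\lambda_1\lambda_2d_3^2$.
\end{proof}

\subsection{The Codazzi equations}

Let $M^3$ be a simply connected Riemannian manifold. Let $A$ be a traceless symmetric tensor on it, with eigenvalues $\lambda_1<\lambda_2<\lambda_3$ and unit eigenvector fields $e_1,e_2,e_3$. Put
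$$S=\tfrac14(\mathrm{tr}\,A^2)\,\Id-A^2,\qquad \pa_k=v_ke_k .$$
If $A$ is the shape operator of an isometric immersion into $\R^4$, then $\mathrm{Ric}=-A^2$, so $S$ is the Schouten tensor.

If the fields $\pa_k$ commute, they are the coordinate fields of a local diffeomorphism $u\colon M^3\to\R^3$, unique up to translation. The metric and $\<A\,\cdot,\cdot\>$ are then the forms $I$ and $\II$ in \eqref{eq:forms}. We say that a function \emph{depends only on $u_k$} if $\pa_i$ and $\pa_j$ annihilate it, and we denote its derivative along $\pa_k$ by a prime.

\begin{proposition}\label{prop:codazzi}
The tensors $A$ and $S$ are both Codazzi if and only if the $\pa_k$ commute and there are functions $U_k$, each depending only on $u_k$, such that
\begin{equation}\label{eq:sep}
(Q_1,Q_2,Q_3)=(U_2-U_3,\,U_3-U_1,\,U_1-U_2).
\end{equation}
The $U_k$ are unique up to a common additive constant.
\end{proposition}

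\begin{proof}
Put $\Gamma_{ik}=\<\nabla_{e_i}e_i,e_k\>$. A tensor with $Te_i=\tau_ie_i$ is Codazzi if and only if, for all orderings of the indices,
$$(\tau_j-\tau_k)\<\nabla_{e_i}e_j,e_k\>=(\tau_i-\tau_k)\<\nabla_{e_j}e_i,e_k\>,\qquad
e_k(\tau_i)=(\tau_i-\tau_k)\Gamma_{ik}.$$
The eigenvalues of $S$ satisfy $s_j-s_k=\lambda_i(\lambda_j-\lambda_k)$ and $2s_i=\lambda_i^2-P_i$, where $P_i=(\lambda_i-\lambda_j)(\lambda_i-\lambda_k)$. Passing from $A$ to $S$ multiplies the two sides of the first equation by the different numbers $\lambda_i$ and $\lambda_j$. So it holds for both tensors exactly when all $\<\nabla_{e_i}e_j,e_k\>$ vanish. Given the second equation for $A$, the one for $S$ reads $e_k(P_i)=2P_i\Gamma_{ik}$, that is, $\Gamma_{ik}=-e_k(\log v_i)$. These two conditions on $\nabla$ say precisely that the $\pa_k$ commute.

What remains is the second equation for $A$, namely $\pa_k\lambda_i=(\lambda_k-\lambda_i)\pa_k\log v_i$. Put $a_k=-\pa_k\log|d_k|$. Inserting $v_i=|(\lambda_i-\lambda_k)d_k|^{-1/2}$ and using $\lambda_i+\lambda_k=-\lambda_j$, we can write this equation, and the one with $i,j$ interchanged, as
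\begin{equation}\label{eq:dlambda}
\pa_k\lambda_j=a_k(\lambda_i-\lambda_k),\qquad \pa_k\lambda_i=a_k(\lambda_j-\lambda_k).
\end{equation}
Their difference is the definition of $a_k$. Their sum is $\pa_k\lambda_k=3a_k\lambda_k$, which means that $\pa_kQ_k=0$.

Clearly \eqref{eq:sep} implies $\pa_kQ_k=0$ for all $k$. Conversely, if these three equations hold, then $\pa_1Q_3=-\pa_1Q_2$, and this function is annihilated by $\pa_3$ and by $\pa_2$. Hence $(\pa_1Q_3)du_1=dU_1$ for some $U_1$, and we take $U_2=U_1-Q_3$ and $U_3=U_1+Q_2$. Any solution of \eqref{eq:sep} arises in this way, which gives uniqueness.
\end{proof}

In this situation put $W_k=U_k'/4$. We have just seen that
\begin{equation}\label{eq:weights}
\pa_kd_k=-a_kd_k,\qquad \pa_k\lambda_k=3a_k\lambda_k .
\end{equation}
Since $d_i+d_j=-d_k$ and $d_j-d_i=\pm3\lambda_k$, it follows that, for any ordering of the indices,
\begin{equation}\label{eq:derivs}
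\pa_kd_i=a_k(d_i-2d_j),\qquad \pa_k\log v_i=a_k\frac{d_i}{d_j},\qquad W_k=-a_kd_i^2d_j^2 .
\end{equation}
For the last formula, note that $3U_1'=3\pa_1Q_3=\pa_1(2d_2d_3^3+d_3^4)=-12a_1d_2^2d_3^2$, and permute cyclically.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We now solve the Gauss equation. In the next two propositions $A$ and $S$ are assumed to be Codazzi, and $K_{ij}$ is the sectional curvature of the plane spanned by $e_i$ and $e_j$. The equation becomes linear in the functions
$$E_k=U_k^2+\delta_kW_k^2,\qquad B_k=4U_k+\delta_kW_k',$$
both of which depend only on $u_k$.

\begin{proposition}\label{prop:curv}
The sectional curvatures satisfy
\begin{equation}\label{eq:curv}
d_k^2(K_{ij}-\lambda_i\lambda_j)=p_{jk}E_i+p_{ik}E_j+q_kE_k-B_i-B_j .
\end{equation}
\end{proposition}

\begin{proof}
In any orthogonal coordinates,
$$-v_iv_jK_{ij}=\pa_ih_{ij}+\pa_jh_{ji}+h_{ki}h_{kj},\qquad h_{ij}=\frac{\pa_iv_j}{v_i}.$$
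By \eqref{eq:derivs} we have $h_{ij}=-wW_i$, where $w=v_j/(v_id_jd_k^3)=\pm v_k/d_k^3$. The first expression for $w$ gives $w/(v_iv_j)=-\delta_i/d_k^2$. The second gives
$$\pa_i\log|w|=a_i\Big(\frac{d_k}{d_j}-3+6\frac{d_j}{d_k}\Big)=-p_{jk}W_i .$$
Therefore
$$-\frac{\pa_ih_{ij}}{v_iv_j}=\frac{\delta_i}{d_k^2}\,(p_{jk}W_i^2-W_i'),\qquad
-\frac{h_{ki}h_{kj}}{v_iv_j}=-\frac{a_k^2}{v_k^2}=\frac{\delta_k}{d_k^2}\,q_kW_k^2 ,$$
and so
$$d_k^2K_{ij}=p_{jk}\delta_iW_i^2+p_{ik}\delta_jW_j^2+q_k\delta_kW_k^2-\delta_iW_i'-\delta_jW_j'.$$
Combining this with \eqref{eq:id2} gives \eqref{eq:curv}.
\end{proof}

\begin{proposition}\label{prop:gauss}
The three equations $K_{ij}=\lambda_i\lambda_j$ hold if and only if the additive constant in the $U_k$ can be chosen so that
\begin{equation}\label{eq:ode}
B_1=B_2=B_3=0\quad\mbox{and}\quad E_1=E_2=E_3=m^2
\end{equation}
for some constant $m\geq0$.
\end{proposition}

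\begin{proof}
Sufficiency follows from \eqref{eq:curv} and \eqref{eq:id1}. Conversely, suppose that the right side of \eqref{eq:curv} vanishes for all indices. Take $(i,j,k)$ in cyclic order and put $Z=q_k(E_k-E_i)$. Note that
$$p_{ij}-p_{ji}=\frac{5(d_i^2-d_j^2)}{d_i^3d_j^3}=15\frac{\lambda_k}{d_k}\,q_k .$$
Using \eqref{eq:id1}, and writing $B_i-B_j=(B_i+B_k)-(B_j+B_k)$, we obtain
\begin{equation}\label{eq:pair}
\begin{aligned}
B_i+B_j&=Z+p_{ik}(E_j-E_i),\\
B_i-B_j&=15\frac{\lambda_k}{d_k}Z+(q_j-p_{ki})(E_j-E_i).
\end{aligned}
\end{equation}

Let $x$ be a point at which $W_1,W_2,W_3$ do not all vanish. Such points are dense, for otherwise $I$ would have constant coefficients on an open set, whereas $K_{13}=\lambda_1\lambda_3<0$. Adding a constant $t$ to $U_1,U_2,U_3$ adds $2tQ_k$ to $E_i-E_j$, and adds $4t$ to each of $B_1,B_2,B_3$. We claim that some choice $t=t(x)$ makes $E_1=E_2=E_3$ at $x$.

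Suppose first that $\lambda_kW_k\neq0$ at $x$ for some $k$. Then $Q_k(x)\neq0$, so we can choose $t$ with $E_i(x)=E_j(x)$. Apply $\pa_k$ to \eqref{eq:pair}. Since $\pa_k$ annihilates $B_i,B_j,E_i,E_j$, we get
$$\pa_kZ=0\quad\mbox{and}\quad\pa_k\Big(\frac{\lambda_k}{d_k}Z\Big)=0\quad\mbox{at }x.$$
But $\pa_k(\lambda_k/d_k)=4a_k\lambda_k/d_k\neq0$ at $x$, by \eqref{eq:weights} and \eqref{eq:derivs}. Hence $Z(x)=0$, as claimed. In the remaining case $W_1=W_3=\lambda_2=0$ at $x$, because $\lambda_1\lambda_3\neq0$. Then $U_1=U_3$ and $E_1=E_3$ at $x$ for every $t$. As $Q_3\neq0$, we can choose $t$ with $E_1(x)=E_2(x)$. This proves the claim.

For this $t$, equations \eqref{eq:pair} give $B_1=B_2=B_3=0$ at $x$. The differences $B_i-B_j$ do not depend on $t$, so by density they vanish on $M^3$. Since $B_k$ depends only on $u_k$, the common value of the $B_k$ is constant. Normalize the $U_k$ so that it is zero. Then $t(x)=0$ for every $x$ as above, and hence $E_1=E_2=E_3$ on $M^3$. This common value is constant for the same reason, and it is nonnegative because $E_1=U_1^2+W_1^2$.
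\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) On $\Omega$ consider
\begin{equation}\label{eq:Um}
U=m(\cos4u_1,\ \cosh4u_2,\ \cos4u_3).
\end{equation}
These functions satisfy \eqref{eq:ode}, and for them \eqref{eq:sep} is equivalent to \eqref{eq:model}. Define the metric and $A$ by \eqref{eq:forms}. By Propositions \ref{prop:codazzi} and \ref{prop:gauss}, the tensors $A$ and $S$ are Codazzi and $K_{ij}=\lambda_i\lambda_j$.

The other components of the Gauss equation are $\<R(e_i,e_j)e_k,e_i\>=0$. They follow from a known property of Codazzi tensors (cf.\ \cite{bo}). Differentiating the Codazzi equation gives
$$R(e_i,e_j)Ae_k+R(e_j,e_k)Ae_i+R(e_k,e_i)Ae_j=0,$$
and the $e_i$-component of this is $(\lambda_k-\lambda_j)\<R(e_i,e_j)e_k,e_i\>=0$.

Thus there is an immersion $f_m\colon\tilde\Omega\to\R^4$ with fundamental forms $I$ and $\II$. It is minimal since $A$ is traceless, and conformally flat since $S$ is Codazzi. The $\lambda_k$ are proportional to $m^{1/4}$, so $m^{-1/4}f_1$ has the same fundamental forms as $f_m$.
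\vspace{1ex}

(b) Choose a unit normal field along $f$ and unit principal fields $e_k$. Propositions \ref{prop:codazzi} and \ref{prop:gauss} give a local diffeomorphism $u\colon M^3\to\R^3$ and functions $U_k$ with
$$U_k''=-16\delta_kU_k,\qquad U_k^2+\tfrac1{16}\delta_kU_k'^2=m^2 .$$
So $U_k$ is a linear combination of $\cos4u_k$ and $\sin4u_k$ for $k=1,3$, and $U_2$ is one of $e^{4u_2}$ and $e^{-4u_2}$. The coefficients are locally constant, hence constant on $M^3$. Also $U_2>U_1$ and $U_2>U_3$ by Lemma \ref{le:Q}.

Let $m>0$. After a translation of $u$ we have $U=m(\cos4u_1,\pm\cosh4u_2,\cos4u_3)$. The inequalities force the plus sign and give $u(M^3)\subset\Omega$. Let $\rho\colon M^3\to\tilde\Omega$ be a lift of $u$. By Lemma \ref{le:Q}, the immersions $f$ and $f_m\circ\rho$ have the same fundamental forms, so they are congruent.

Let $m=0$. Then $U=(0,e^{-4u_2},0)$, after translating $u_2$ and possibly reversing $e_2$. Hence $\lambda=e^{-u_2}(-1,0,1)$ and
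$$I=\tfrac12e^{2u_2}(du_1^2+2du_2^2+du_3^2),\qquad \II=\tfrac12e^{u_2}(du_3^2-du_1^2).$$
These are the fundamental forms of $f_0$, so $f$ is congruent to $f_0\circ u$.
\vspace{1ex}

(c) Once the normal field and the $e_k$ are chosen, the $U_k$ in (b) are determined by \eqref{eq:sep} and $B_k=0$. Reversing $e_k$ only changes the sign of $W_k$. Reversing the normal replaces $\lambda$ by $(-\lambda_3,-\lambda_2,-\lambda_1)$ and $Q$ by $(-Q_3,-Q_2,-Q_1)$, so it interchanges $(U_1,W_1)$ and $(U_3,W_3)$. Neither operation changes the constant $m$ in \eqref{eq:ode}, which is therefore a congruence invariant. On every simply connected open piece of $f_m$, $m\geq0$, this invariant equals $m$.
\end{proof}

\section{The proofs of Corollary \ref{cor:leaves} and Theorem \ref{thm:cmc}}\label{sec:rest}

For the corollary we regard $(U,W)$ as coordinates in $\R^6$, so that the $E_k$ become quadratic forms.

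\begin{proof}[Proof of Corollary \ref{cor:leaves}]
Let
$${\cal M}^4=\{(U,W)\in\R^6:\ E_1=E_2=E_3,\ \ U_2>U_1,\ \ U_2>U_3\}$$
and $m=\sqrt{E_1}$. The set where $m=0$ consists of the half-lines
$$\ell_\pm=\{U=(0,s,0),\ W=(0,\pm s,0):\ s>0\}.$$
These are the values that $(U,W)$ takes on the cone, for the two choices of $e_2$. Near them $dE_2\neq0$, so ${\cal M}^4$ is locally the product of an interval and the quadratic cone $\{E_1=E_3\}\subset\R^4$, and it is singular along $\ell_\pm$. Where $m>0$ the $dE_k$ are independent. There ${\cal M}^4$ is a submanifold, foliated by the level sets $\sigma_m$ of $m$.

The map $u\mapsto(U,U'/4)$ given by \eqref{eq:Um} identifies $\sigma_m$ with the quotient of $\Omega$ by the translations in $\frac\pi2\Z\times\{0\}\times\frac\pi2\Z$. So $\sigma=\sigma_m$ is connected, and we obtain a covering map $\phi_\sigma\colon\tilde\Omega\to\sigma$. Put $f_\sigma=f_m$. Let $G$ be generated by the three sign changes $W_k\mapsto-W_k$ and the interchange of $(U_1,W_1)$ with $(U_3,W_3)$. This group preserves every leaf. Now (i), (ii) and (iii) follow from parts (a), (c) and (b) of Theorem \ref{thm:main}, respectively, provided that $\tilde\Omega$ can be realized as an open subset of $\R^3$.

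In fact $\tilde\Omega$ is diffeomorphic to $\R^3$. The plane $u_2=0$ meets $\Omega$ in disjoint open squares and cuts it into two open half-spaces. Hence $\tilde\Omega$ consists of countably many open half-spaces, joined along open squares in the pattern of a tree. Build it by adding one half-space at a time, together with the single square $\Sigma$ that joins it to the part already built. The added piece is homeomorphic to $\Sigma\times[0,1)$. So each step attaches an outer collar, which does not change the homeomorphism type. Thus $\tilde\Omega$ is an increasing union of open sets homeomorphic to $\R^3$. Any such union is homeomorphic to $\R^3$ \cite{br}, and homeomorphic smooth $3$-manifolds are diffeomorphic \cite{mo,mu}.
\end{proof}

The coordinates used in \cite{rt} are $x_i=v_i$ and $y_i=\pa_i\log v_j=-W_i/(d_jd_k^3)$, with $(i,j,k)$ cyclic. In them the sign changes and the interchange become the generators $\Phi^\epsilon$ and $\Psi$ of that paper. The interchange conjugates the sign change of $W_1$ into that of $W_3$, which is why $G$ is not abelian.

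\begin{proof}[Proof of Theorem \ref{thm:cmc}]
We may assume that $M^3$ is simply connected. Write the shape operator as $A+H\,\Id$ with $A$ traceless, and put $\kappa=c+H^2$. There is nothing to prove if $H=\kappa=0$, so we exclude this case. The Gauss equation reads $K_{ij}=\lambda_i\lambda_j+\kappa-H\lambda_k$, and the Schouten tensor is $S+HA+\frac\kappa2\Id$. Hence $A$ and $S$ are Codazzi, and Propositions \ref{prop:codazzi} and \ref{prop:curv} apply. The $W_k$ cannot all vanish on an open set. Indeed, the metric would be flat there, and $K_{ki}-K_{kj}=(\lambda_k+H)(\lambda_i-\lambda_j)$ would force all principal curvatures to vanish.

Put $g_k=(\kappa-H\lambda_k)d_k^2$. Equations \eqref{eq:pair} now hold with the terms
$$g_k\qquad\mbox{and}\qquad g_j-g_i=-3\kappa\lambda_kd_k+\tfrac14H(3\lambda_k^2+d_k^2)d_k$$
added to their respective left sides. Apply $\pa_k$ as before, use \eqref{eq:weights}, and eliminate $\pa_kZ$. At any point where $W_k\neq0$ and $E_i=E_j$ this gives
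\begin{equation}\label{eq:Z}
80\,\lambda_kZ/d_k^2=32\kappa\lambda_k+H(25\lambda_k^2-d_k^2).
\end{equation}
At such a point the left side equals $80(d_1d_2d_3)^{-3}\sum_lQ_lE_l$. This expression depends neither on $k$ nor on the additive constant in $U$.

Suppose that $\lambda_2\neq0$ on some open set, and work there. All $Q_l$ are then nonzero, so any two of the $E_l$ can be made equal at a given point. If $W_iW_j\neq0$ on an open subset, the right sides of \eqref{eq:Z} for the indices $i$ and $j$ agree on it, which gives $8\kappa=7H\lambda_k$. This is impossible, because $\pa_i\lambda_k\neq0$ by \eqref{eq:dlambda}. So on some connected open set we have $W_k\neq0$ and $W_i=W_j=0$. There $U_i$, $U_j$ and $Q_k$ are constant, and we can arrange that $E_i=E_j$ identically. Then $Z-g_k=B_i+B_j$ is constant. On the other hand, \eqref{eq:Z} and $\lambda_k=Q_kd_k^{-3}$ give
$$80(Z-g_k)=-48\kappa\,d_k^2+105HQ_k\,d_k^{-1}-HQ_k^{-1}d_k^7 .$$
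Since $d_k$ is not constant, $H=\kappa=0$, a contradiction.

Thus $\lambda_2=0$ on $M^3$. Then $U_1=U_3$ is constant and $E_1=E_3$. Equation \eqref{eq:Z} for $k=2$, at a point where $W_2\neq0$, gives $H=0$. Write $\lambda=(-1/r,0,1/r)$, where $r$ depends only on $u_2$, and put $ds=r\,du_2$. Then
$$I=ds^2+\tfrac12r^2(du_1^2+du_3^2),\qquad \II=\tfrac12r(du_3^2-du_1^2),$$
and the Gauss equation becomes $r_{ss}=-cr$ and $r_s^2=1-cr^2$. Up to a translation and a sign change of $s$, we get $r=\sin(\sqrt c\,s)/\sqrt c$ if $c>0$ and $r=\sinh(\sqrt{-c}\,s)/\sqrt{-c}$ if $c<0$. So $f$ has the fundamental forms of the generalized cone $\exp_o(sf_0(u_1,0,u_3))$, and is congruent to it.
\end{proof}

\end{document}
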